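\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{A Short Analysis of Clustering with Limited Distance Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ points in an unknown metric, we consider the task of recovering a
target $k$-clustering from a few \emph{one versus all} distance queries.
Voevodski, Balcan, R\"oglin, Teng and Xia proved that if the instance is
approximation stable for $k$-median and the target clusters are large, then
their Landmark-Clustering algorithm finds an accurate clustering with
probability $1-\delta$, using $O(k+\ln\frac1\delta)$ queries and
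$O((k+\ln\frac1\delta)\,n\log n)$ time. We give a short, self-contained proof of
this theorem, for the same algorithm and with the same constants. We surround
the optimal centers by $k$ disjoint zones, show that the algorithm finds one
point in each zone, and observe that any such $k$ points induce an accurate
clustering. The only tools are the triangle inequality and Markov's inequality.
\end{abstract}

\section{Introduction}

Many datasets are too large for all of their pairwise distances to be computed.
It may still be cheap to compare a single point with the whole dataset, as when
a protein sequence is searched against a database. Such a comparison is called a
\emph{one versus all} query, and it is natural to ask how many of them are
needed to cluster the data well.

\citet{vbrtx} showed that $O(k)$ queries suffice when the target clusters are
large and the instance has the $(c,\epsilon)$-property of \citet{bbg}, which
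says that all near-optimal $k$-median solutions are close to the target. Their
algorithm selects a few landmarks, grows balls around them until the large balls
form $k$ components, and clusters the data around one landmark from each
component. Their analysis classifies the points as good, bad and detectable,
according to their distances to the two nearest optimal centers. It imports a
structural lemma of Balcan et al.\ to count these points, and follows them
through the algorithm in six further lemmas.

Our contribution is a proof that does without this classification. We draw a
ball of one fixed radius, called a \emph{zone}, around each optimal center. A
single lemma, the only one that applies the $(c,\epsilon)$-property to a
non-optimal clustering, shows that a clustering is accurate if no point pays
much more in it than in the optimum. This lemma makes the zones disjoint, and it
makes any choice of one point per zone a good set of centers. What remains is to
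see that each large ball grown by the algorithm lies inside a zone. This one
containment both keeps the components apart and justifies the final assignment,
two tasks for which the original proof needs separate geometric lemmas.
Second-nearest centers never appear, and neither does the exact error of the
optimal clustering. The whole proof consists of three short lemmas, and does not
rely on the structural lemma.

The containment requires the balls to stop growing a little earlier than the
original analysis guarantees. We obtain this by averaging. Each landmark is
uniform in a large set, so its expected $k$-median cost is small, however that
set was chosen.

\smallskip
\noindent{\bf Related Work:~~}
The closest work is the original proof \citep{vbrtx}; a journal version of that
paper appeared as \citet{vbrtx12}. We know of no shorter proof in the
literature. We keep from it the pigeonhole argument for landmarks, the
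observation that a large ball must meet the core of a cluster, the plan of
exhibiting a radius by which the expansion has stopped, and the bookkeeping used
in Section~\ref{sec:impl}.

Two further ideas are due to \citet{bbg}: bounding the number of outlying points
by Markov's inequality, and contradicting stability by reassigning about
$\epsilon n$ points of the optimal clustering. Our Lemma~\ref{lem:stable} is a
version of their reassignment argument. Balls around well-separated optimal
centers are also a familiar tool under other stability assumptions
\citep[see][]{orss,abs}.

The landmark selection rule is a randomized form of the farthest first traversal
of \citet{gonzalez}, where the pigeonhole argument originates. \citet{dyw} study
essentially the same rule for $k$-center with outliers. Following \citet{adk},
they handle the dependence between rounds with a supermartingale. For that
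purpose we use the standard exponential moment calculation.

\section{Preliminaries}

Let $S$ be a set of $n$ points in a metric space with distance $d$, and write
$d(x,L)=\min_{l\in L}d(x,l)$. A one versus all query at $l\in S$ reveals
$d(l,s)$ for all $s\in S$. The $k$-median cost of a partition $C$ of $S$ into
nonempty clusters $C_1,\dots,C_k$ is
\[
 \Phi(C)=\sum_{i=1}^k\ \min_{y\in C_i}\sum_{x\in C_i}d(x,y),
\]
and $\OPT$ is the least cost of such a partition.

We identify a clustering with its labeling $f\colon S\to\{1,\dots,k\}$, and let
$h(f,g)$ be the number of points at which two labelings differ. Clusterings $f$
and $g$ are \emph{$\epsilon$-close} if $h(f,g')<\epsilon n$ for some $g'$
obtained from $g$ by permuting the labels. The unknown target clustering is
denoted by $\tau$.

\begin{definition}
The instance has the \emph{$(c,\epsilon)$-property} if every clustering of cost
at most $c\cdot\OPT$ is $\epsilon$-close to $\tau$.
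\end{definition}

The error allowance $\epsilon n$ is a number of points, and we take it to be a
positive integer, as the original analysis tacitly does. We comment on this
convention after the proof.

Fix an optimal clustering $f^*$, with clusters $C_i^*$ and medians
$c_i\in C_i^*$, which we call the \emph{centers}. The \emph{weight} of a point
is $w(x)=d(x,c_{f^*(x)})$, so the weights sum to $\OPT$.

\section{Clustering With Landmarks}

Algorithm~\ref{alg:main} is the algorithm of \citet{vbrtx}, with their
parameters. All ties may be broken arbitrarily. The last step is well defined
because $l$ is the first point to enter $B_l$, so every component contains a
landmark.

\begin{algorithm}[ht]
\caption{Landmark-Clustering$(S,\alpha,\epsilon,\delta,k)$}
\label{alg:main}
Let $b=(1+17/\alpha)\epsilon n$ and $t=\lceil 4k+16\ln\frac1\delta\rceil$.
\begin{enumerate}
\item \emph{Landmark-Selection.} In each of $t$ rounds, choose a point, query
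it, and add it to the set $L$ of landmarks. The first choice is uniform in $S$.
Each later choice is uniform among the $\lceil 2b\rceil$ points $x$ with the
largest $d(x,L)$.

\item \emph{Expand-Landmarks.} Start with an empty ball $B_l$ for each $l\in L$.
Scan the pairs $(l,s)\in L\times S$ by increasing distance, adding $s$ to $B_l$.
A ball is \emph{large} if it has at least $b+1$ points. A \emph{component} is
the union of the balls in a connected component of the intersection graph of the
large balls. Stop as soon as there are exactly $k$ components $C'_1,\dots,C'_k$
and they cover at least $n-b$ points. If this never happens, report failure.

\item \emph{Assignment.} Take any landmark $l_i$ from each $C'_i$, and label
each $x\in S$ with an index $i$ that minimizes $d(x,l_i)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}[\citealp{vbrtx}]\label{thm:main}
Let $\alpha,\epsilon>0$ and $0<\delta<1$. Suppose that $(S,d)$ has the
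$(1+\alpha,\epsilon)$-property and that every target cluster has at least
$(4+51/\alpha)\epsilon n$ points. Then with probability at least $1-\delta$ the
output of Landmark-Clustering is $\epsilon$-close to the target. The algorithm
makes $O(k+\ln\frac1\delta)$ one versus all queries and runs in time
$O((k+\ln\frac1\delta)\,n\log n)$.
\end{theorem}

We begin with some notation. Since $f^*$ is $\epsilon$-close to the target, we
may number the target clusters so that $h(f^*,\tau)<\epsilon n$. Then
$|C_i^*|>(3+51/\alpha)\epsilon n=3b$. Our unit of length is
\begin{equation}\label{eq:rho}
 \rho=\frac{\OPT}{b}\le\frac{\alpha\,\OPT}{17\epsilon n}.
\end{equation}
The \emph{core} and the \emph{zone} of the center $c_i$ are
\[
 X_i=\{x\in S: d(x,c_i)\le\rho\}
 \qquad\text{and}\qquad
 Z_i=\{x\in S: d(x,c_i)\le 8\rho\}.
\]
At most $b$ points have weight greater than $\rho$, and therefore
\begin{equation}\label{eq:cores}
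 \text{at most $b$ points lie in no core, and each core has more than $2b$ points.}
\end{equation}

We first show that a clustering in which every point pays at most $16\rho$ extra
is accurate, and deduce that the zones are disjoint. We then show that
Landmark-Selection comes close to every center, and that Expand-Landmarks
consequently returns one component inside each zone. The theorem follows by the
triangle inequality.

Call a labeling $f$ \emph{admissible} if $f(c_i)=i$ for all $i$, and
$d(x,c_{f(x)})\le w(x)+16\rho$ for all $x\in S$.

\begin{lemma}\label{lem:stable}
Every admissible labeling $f$ satisfies $h(f,\tau)<\epsilon n$. Moreover,
$d(c_i,c_j)>16\rho$ for $i\ne j$, so the zones are disjoint.
\end{lemma}

\begin{proof}
Suppose that $f$ differs from $\tau$ on a set $A$ of $\epsilon n$ points. Let
$g$ equal $f$ on $A$ and $f^*$ elsewhere, so that
$\epsilon n\le h(g,\tau)<2\epsilon n$. The $i$th cluster of $g$ contains $c_i$,
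so by \eqref{eq:rho},
\[
 \Phi(g)\le\OPT+16\rho|A|\le(1+\alpha)\OPT .
\]
Hence $h(g,\tau')<\epsilon n$ for some $\tau'$ obtained by permuting the labels
of $\tau$. It follows that $0<h(\tau,\tau')<3\epsilon n$. This is impossible,
because a nontrivial permutation relabels a whole target cluster, which has more
than $4\epsilon n$ points.

If $d(c_i,c_j)\le16\rho$ for some $i\ne j$, modify $f^*$ by giving the label $j$
to all of $C_i^*\setminus\{c_i\}$. The result is admissible. But it uses the
label $i$ only once, so it differs from $\tau$ on at least
$4\epsilon n-1\ge\epsilon n$ points, contradicting the first part.
\end{proof}

\begin{lemma}\label{lem:select}
With probability at least $1-\delta$, every center is within $\frac52\rho$ of a
landmark.
\end{lemma}

\begin{proof}
Call a point \emph{light} if its weight is at most $\frac34\rho$, and let $N$ be
the number of rounds that choose a light point. Given the earlier rounds, each
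choice is uniform among at least $2b$ points, so its expected weight is at most
$\OPT/(2b)=\rho/2$. By Markov's inequality it is light with conditional
probability at least $\frac13$. Conditioning on one round at a time gives
$\mathbb{E}[2^{-N}]\le(5/6)^t\le2^{-t/4}$, and Markov's inequality again gives
\[
 \Pr[N\le k]\le 2^{k-t/4}\le 2^{-4\ln(1/\delta)}\le\delta .
\]

If $N>k$, then two rounds choose light points from the same optimal cluster. The
later of these points is within $\frac32\rho$ of $L$ just before it is chosen,
although it is among the $\lceil2b\rceil$ farthest points. So from then on fewer
than $2b$ points are farther than $\frac32\rho$ from $L$. By \eqref{eq:cores},
each core $X_i$ has a point within $\frac32\rho$ of $L$, and thus
$d(c_i,L)\le\frac52\rho$.
\end{proof}

\begin{lemma}\label{lem:expand}
If every center is within $\frac52\rho$ of a landmark, then Expand-Landmarks
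succeeds, and its components can be numbered so that $C_i'\subseteq Z_i$ for all
$i$.
\end{lemma}

\begin{proof}
Call a state of the scan \emph{early} if all pairs processed so far have
distance at most $\frac72\rho$. In an early state a large ball has diameter at
most $7\rho$. By \eqref{eq:cores} it meets some core $X_i$, so it lies inside
$Z_i$. As the zones are disjoint, every component lies inside a single zone. If
in addition the components cover at least $n-b$ points, then they meet every
core by \eqref{eq:cores}, and so
\begin{equation}\label{eq:onto}
 \text{every zone contains a component.}
\end{equation}
It therefore suffices to show that the scan stops in an early state, for then
its $k$ components lie one in each zone.

Suppose that the scan reaches the last early state. Then each core $X_i$ is
contained in the ball of a landmark within $\frac52\rho$ of $c_i$. By
\eqref{eq:cores} and $b\ge1$, these at most $k$ balls are large, they cover at
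least $n-b$ points, and every large ball meets one of them. So there are at most
$k$ components, and by \eqref{eq:onto} there are exactly $k$. Hence the scan
stops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:select} and~\ref{lem:expand}, with probability at least
$1-\delta$ the algorithm reaches its last step with $l_i\in Z_i$ for all $i$,
after renumbering. Its output $f$ then satisfies, for every $x$,
\[
 d(x,c_{f(x)})\le d(x,l_{f(x)})+8\rho\le d(x,l_{f^*(x)})+8\rho\le w(x)+16\rho .
\]
For $x=c_i$ this forces $f(c_i)=i$, since $w(c_i)=0$ and the centers are more
than $16\rho$ apart. Thus $f$ is admissible, and by Lemma~\ref{lem:stable} it is
$\epsilon$-close to the target.

The algorithm makes $t$ queries. A round of Landmark-Selection updates and sorts
the $n$ values $d(x,L)$ in $O(n\log n)$ time. Expand-Landmarks takes
$O(tn\log n)$ time (Section~\ref{sec:impl}), and the assignment takes $O(kn)$
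time.
\end{proof}

\noindent{\bf Rounding:~~}
The proof also covers every real $\epsilon n\ge16$. In Lemma~\ref{lem:stable}
one takes $|A|=\lceil\epsilon n\rceil\le\frac{17}{16}\epsilon n$, which
preserves the bound on $\Phi(g)$ and gives $0<h(\tau,\tau')<4\epsilon n$. Some
convention on $\epsilon n$ is needed for the theorem to be true. If $k=n$ and
$\epsilon$ is tiny, the other hypotheses hold trivially, but there cannot be $n$
components with two or more points each.

\section{Implementation of Expand-Landmarks}\label{sec:impl}

Since $|L|\le\min(t,n)$, the pairs can be sorted in $O(tn\log n)$ time. As in
\citet{vbrtx}, each point remembers the first large ball to contain it, which we
call its \emph{owner}. When a ball becomes large, it starts a new component and
examines its points; any point added to it later is examined on arrival. If the
examined point has no owner, the ball becomes its owner and the count of covered
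points goes up by one. Otherwise we merge the components of the ball and the
owner. This maintains the components correctly: only intersecting balls are
joined, and two large balls with a common point are both joined to its owner.

Each pair is examined at most once. We store a component name with each large
ball and keep a count of the components. Fewer than $|L|$ merges join different
components, and each of these is done by renaming in $O(|L|)$ time. The work
after sorting is therefore $O(|L|n+|L|^2)=O(tn)$.

\section{Conclusion and Open Questions}

We have derived the guarantee for Landmark-Clustering from one geometric fact:
the components that it finds lie inside disjoint zones around the optimal
centers. The original proof locates only the landmarks whose own balls are
large. Ours locates the entire components, and so it also shows that any point
of $C_i'$ can serve as $l_i$, at the price of at most $k$ more queries.

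Our argument needs large target clusters in two places: to rule out a
permutation of the labels in Lemma~\ref{lem:stable}, and to make the cores large
in \eqref{eq:cores}. It does not address the question, raised by \citet{vbrtx},
of what can be achieved with few queries when some clusters are small.

\end{document}
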